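\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\problem}{\textsc{Biased Graph Cleaning}\xspace}
\newcommand{\localproblem}{\textsc{Rooted Biased Graph Cleaning}\xspace}
\newcommand{\cB}{\mathcal B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Branching algorithms for biased graphs without LP duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Lee and Wahlstr\"om's paper
\emph{LP-branching algorithms based on biased graphs}: given a biased graph
through a membership oracle, one can decide in $O^*(4^k)$ time whether $k$
vertices suffice to meet all its unbalanced cycles. The original proof solves
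a linear program through a separation oracle and derives its half-integrality
and persistence from an optimal dual solution. We work instead with an integer
cost function on connected balanced vertex sets. Persistence then comes from
comparing the costs of two such sets, and a cheapest set is found by repeated
shortest-path computations. The proof is self-contained, and the algorithm is
deterministic and calls no LP-solver. The same lemmas give the known results
for the rooted problem.
\end{abstract}

\section{Introduction}

Branching on a half-integral LP-relaxation has produced fast FPT algorithms for
\textsc{Multiway Cut}~\cite{CPPW}, \textsc{Almost 2-SAT}~\cite{LNRRS} and
\textsc{Group Feedback Vertex Set}~\cite{IWY}. In such algorithms the branching
is the easy part. The work lies in solving the relaxation and in proving it
\emph{persistent}, meaning that the integral part of a relaxed optimum extends
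to a true optimum.

Wahlstr\"om~\cite{W17} carried this out for the deletion of unbalanced cycles
from an arbitrary biased graph; we refer throughout to the full version, by Lee
and Wahlstr\"om~\cite{LW}. They study the shape of the lightest constraints of
their LP, obtain a separation oracle by perturbing edge lengths, and sort the
tight constraints into three types. Half-integrality and persistence then
follow from complementary slackness, type by type, in the manner of earlier
work on \textsc{Multiway Cut}~\cite{GVY,Gui}.

Two later papers revisit this argument. Iwata, Yamaguchi and Yoshida~\cite{IYY}
replace the LP-solver by an elaborate augmenting-path algorithm, which covers
group-labelled graphs but is not known to cover all biased graphs. Dabrowski et
al.~\cite{DJOOW} reformulate and simplify the results for edge deletion, by a
closer analysis of the same LP. Their \emph{important balanced subgraphs} are
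the starting point of recent algorithms for linear equations~\cite{DJOOW26}. We
are not aware of a proof for general biased graphs that does without this LP.
In this paper we give one.

\paragraph{Biased graphs.}
A \emph{theta graph} consists of three internally disjoint paths between two
distinct vertices, and so contains three cycles. A \emph{biased
graph}~\cite{Zas} is a graph $G=(V,E)$ with a class $\cB$ of simple cycles,
called \emph{balanced}, such that no theta subgraph has exactly two balanced
cycles. A subgraph is balanced if all its cycles are. \problem asks for a set
$X$ of at most $k$ vertices such that $G-X$ is balanced. Its local version,
\localproblem, specifies a root $v_0$ that may not be deleted, and requires only
the component of $v_0$ in $G-X$ to be balanced. The class $\cB$ is accessed
through an oracle that tells whether a given cycle belongs to it.

\paragraph{Our approach.}
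Let $R$ be a connected balanced set of vertices. Charge $2$ for each neighbour
of $R$ whose addition would make $R$ unbalanced, and $1$ for each other
neighbour. The algorithm needs two facts about the cheapest such set $R$
containing a given set $T$.

The first is that $R$ can be computed. Under any vertex lengths, either some
ball around $T$ is cheap, or a short closed walk from $T$ contains an unbalanced
cycle. We lengthen that walk relative to the rest of the graph and try again.
The Cauchy--Schwarz inequality bounds the number of tries.

The second is that a solution $X$ avoiding $T$ can be moved out of $R$ at no
cost. Let $U$ be the part of $R$ that can be reached from $T$ within
$R\setminus X$. The inequality saying that $U$ is no cheaper than $R$ also says
that the vertices of $X\cap R$ pay for the move.

Thus there is no dual solution, no classification of tight constraints, no
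perturbation, and no half-integrality theorem to prove. The theta property is
used once, in Lemma~\ref{lem:tree}.

Several ingredients are borrowed. Balloons, the passage from the local to the
global problem, and the exchange based on the set $U$ come from~\cite{LW}; our
cost is twice the value of a half-integral point of their LP. Working with a
discrete relaxation is the viewpoint of~\cite{IWY}, and~\cite{DJOOW} describes
LP-optima by connected balanced subgraphs. Comparing $R$ with $U$ imitates the
uncrossing of important separators~\cite{Marx}. Lemma~\ref{lem:balls} combines
ball-growing, as used by Chekuri and Madan~\cite{CM} for node-weighted
\textsc{Multiway Cut}, with the use of a shortest-path tree and one further edge
to find a light obstruction~\cite{LW,IY}. Lemma~\ref{lem:min} is the perceptron
method with Novikoff's analysis~\cite{Nov}; see~\cite{DHHW} for related
iterations driven by a separation oracle. The branching rule is the usual
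one~\cite{CPPW,IWY}. Our contribution is the direct proof of persistence, the
inequality of Lemma~\ref{lem:balls} for biased graphs, and the short route to
the theorem that they allow.

\paragraph{Results.}
We prove Theorems~1 and~2 of~\cite{LW}, of which the second is the main result.
Both assume a polynomial-time membership oracle for $\cB$. All algorithms are
deterministic, and $O^*$ hides polynomial factors.

\begin{theorem}\label{thm:local}
\localproblem can be solved in time $O^*(2^k)$, and in time
$O^*(4^{k-\lambda})$, where $\lambda$ is the optimum of the local LP
of~\cite{LW} (recalled in Section~\ref{sec:local}). It has a polynomial-time
$2$-approximation, also with non-negative vertex weights.
\end{theorem}

\begin{theorem}\label{thm:global}
\problem can be solved in time $O^*(4^k)$.
\end{theorem}

Theorem~\ref{thm:global} uses no outside result other than Dijkstra's algorithm,
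and does not depend on Section~\ref{sec:local}. An LP is solved only for the
weighted approximation in Theorem~\ref{thm:local}. We do not revisit the lower
bounds or the $O(\log k)$-approximation of~\cite{LW}.

\paragraph{Preliminaries.}
We let $n=|V|$. Graphs may have parallel edges but no loops. (In \problem, a
balanced loop can be ignored, and a vertex with an unbalanced loop must be
deleted.) A set $A\subseteq V$ is connected, or balanced, if $G[A]$ is. We write
$N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $A+v$
for $A\cup\{v\}$. Vectors are indexed by $V$, with the standard inner product
$\ip xy$ and Euclidean norm $\|x\|$.

\section{Biased graphs and the local relaxation}

In this section we define the relaxation and show how to solve it. We begin with
a standard fact, which goes back to Zaslavsky~\cite{Zas}. Let $F$ be a tree in
$G$. An edge $e\notin E(F)$ with both ends in $V(F)$ is \emph{bad} if the unique
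cycle of $F+e$ is unbalanced.

\begin{lemma}\label{lem:tree}
Let $A\subseteq V(F)$ induce a subtree of $F$. Then $A$ is balanced if and only
if $G[A]$ contains no bad edge.
\end{lemma}
\begin{proof}
A bad edge of $G[A]$ has its cycle in $G[A]$. Conversely, suppose that $G[A]$ is
unbalanced but has no bad edge, and take an unbalanced cycle $C$ in $G[A]$ with
the fewest edges outside $F$. There are at least two such edges, and removing
them cuts $C$ into at least two pieces. Let $P$ be a shortest path in $F[A]$
joining two different pieces. Then $P$ has no edge or inner vertex on $C$, so
$C\cup P$ is a theta graph. Each arc of $C$ between the ends of $P$ contains an
edge outside $F$. Hence the other two cycles of $C\cup P$ have fewer such edges
than $C$ and are balanced. This contradicts the theta property.
\end{proof}

In particular, we can test any vertex set for balance in polynomial time, using
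a spanning tree of each of its components.

\subsection{Regions and balloons}

A \emph{region} is a non-empty connected balanced set $R\subseteq V$. Its
\emph{boundary vector} and its \emph{cost} are
\[
h_R(v)=\begin{cases}
0&\text{if } v\notin N(R),\\
1&\text{if } v\in N(R)\text{ and } R+v\text{ is balanced},\\
2&\text{if } v\in N(R)\text{ and } R+v\text{ is unbalanced},
\end{cases}
\qquad\qquad f(R)=\sum_{v\in V}h_R(v).
\]
For a non-empty connected set $T$, let $\mu(T)=\mu_G(T)$ be the least cost of a
region containing $T$, with $\mu(T)=\infty$ if $T$ is unbalanced. A region
attaining the minimum is \emph{optimal for $T$}.

A set $X\subseteq V\setminus T$ is a \emph{local solution for $T$} if the
component of $G-X$ containing $T$ is balanced, and a \emph{global solution for
$T$} if all of $G-X$ is balanced. In both cases that component is a region whose
neighbours lie in $X$, so
\begin{equation}\label{eq:lower}
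\mu(T)\le 2|X|.
\end{equation}

A \emph{$v_0$-balloon}~\cite{LW} consists of an unbalanced cycle $C$ and a path
$P$ from $v_0$ that meets $C$ exactly in its last vertex. The path may be $v_0$
alone. We represent the balloon by the vector $b$ that is $2$ on $V(P)$, $1$ on
$V(C)\setminus V(P)$, and $0$ elsewhere.

\begin{lemma}\label{lem:cross}
$\ip b{h_R}\ge2$ for every $v_0$-balloon $b$ and every region $R$ containing
$v_0$.
\end{lemma}
\begin{proof}
Walk along $P$, around $C$, and back along $P$, listing the vertices visited.
Each $v$ is listed $b(v)$ times. The list begins and ends in $R$, and has an
entry outside $R$ because $R$ is balanced. The first and last such entries lie
in $N(R)$. If they occupy different positions, each contributes at least $1$.
Otherwise there is only one such entry $v$, so $C$ lies in $R+v$ and $h_R(v)=2$.
\end{proof}

\subsection{Balls around the root}

Fix a region $T$ and a vertex $v_0\in T$, and let $K$ be the component of $G$
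containing $T$. If $K$ is balanced, it has cost $0$ and is optimal for $T$. For
the rest of the section we assume that $K$ is unbalanced.

\begin{lemma}\label{lem:balls}
Let $x\in\Q_{\ge0}^V$ vanish on $T$. In polynomial time we can find a
$v_0$-balloon $b$, of length $L=\ip bx$, and nested regions
$R_\theta\supseteq T$ for $0\le\theta<L/2$, such that
\begin{equation}\label{eq:balls}
\int_0^{L/2}h_{R_\theta}(v)\,d\theta\le x(v)\qquad\text{for every }v\in V.
\end{equation}
\end{lemma}
\begin{proof}
Let the length of a path be the sum of $x$ over its vertices, ends included. For
$v\in K$, let $d(v)$ be the distance from $v_0$ to $v$. Compute a shortest-path
tree $F$ of $K$ rooted at $v_0$. The parent of a vertex $v\ne v_0$ is at distance
$d(v)-x(v)$, and no neighbour of $v$ is closer to $v_0$.

By Lemma~\ref{lem:tree} there is a bad edge. Choose a bad edge $yz$ minimising
$L:=d(y)+d(z)$. Together with the tree paths from $v_0$ to $y$ and to $z$, it
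forms a balloon $b$ with $\ip bx=L$. For $0\le\theta<L/2$ put
\[
R_\theta=\{v\in K: d(v)\le\theta\}.
\]
There are at most $n$ different such sets. Each contains $T$, induces a subtree
of $F$, and spans no bad edge, since $2\theta<L$. By Lemma~\ref{lem:tree} each is
a region.

Inequality~\eqref{eq:balls} is trivial outside $K$. For $v\in K$, consider the
interval $J=[d(v)-x(v),\,d(v)]$, and suppose that $v\in N(R_\theta)$. Then the
parent of $v$ lies in $R_\theta$, so $\theta\in J$ and $R_\theta+v$ induces a
subtree of $F$. If moreover $R_\theta+v$ is unbalanced, Lemma~\ref{lem:tree}
gives a bad edge from $v$ to $R_\theta$. Then $L\le d(v)+\theta$, so
$\theta<L-\theta\le d(v)$ and $L-\theta\in J$ as well. Thus in all cases
\[
h_{R_\theta}(v)\le\mathbf 1_J(\theta)+\mathbf 1_J(L-\theta).
\]
The integral of the right-hand side over $[0,L/2)$ is the length of
$J\cap[0,L]$, which is at most $x(v)$.
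\end{proof}

\subsection{Finding an optimal region}

It remains to find lengths for which one of the balls is optimal.

\begin{lemma}\label{lem:min}
An optimal region for $T$, and hence $\mu(T)$, can be computed in polynomial
time.
\end{lemma}
\begin{proof}
Start with $x=0$ and $R=T$, and perform $t=16n^4+1$ rounds of the following.
\begin{enumerate}
\item Apply Lemma~\ref{lem:balls} to $x$. Replace $R$ by a cheapest region among
  $R$ and the $R_\theta$.
\item Let $a(v)=f(R)\,b(v)-2$ for $v\notin T$, and $a(v)=0$ for $v\in T$. Replace
  $x$ by $x+a$, and reset its negative entries to $0$.
\end{enumerate}
As $f(R)\le2n$, we have $|a(v)|\le4n$, so all numbers are integers of size
$O(n^5)$. We claim that the final $R$ is optimal.

In each round, summing~\eqref{eq:balls} over $V$ gives
$f(R)\,L/2\le\sum_v x(v)$ after step~1. This says that $\ip ax\le0$. Hence step~2
increases $\|x\|^2$ by at most $\|a\|^2\le16n^3$.

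Suppose that some region $R^*\supseteq T$ is cheaper than the final $R$, and so
cheaper than $R$ in every round. The vector $h=h_{R^*}$ vanishes on $T$, so
Lemma~\ref{lem:cross} gives
\[
\ip ah=f(R)\ip bh-2f(R^*)\ge 2f(R)-2f(R^*)\ge2.
\]
Since $h\ge0$, resetting negative entries cannot decrease $\ip xh$, which
therefore grows by at least $2$ per round. At the end,
\[
2t\le\ip xh\le\|x\|\,\|h\|\le\sqrt{16n^3t}\,\sqrt{4n}=8n^2\sqrt t.
\]
This gives $t\le16n^4$, a contradiction.
\end{proof}

\section{Persistence of the local relaxation}

We next show that it is never necessary to delete a vertex of an optimal region.
One exchange serves for both the local and the global problem.

\begin{lemma}\label{lem:persist}
Let $R$ be optimal for $T$, and let $X$ be a local (global) solution for $T$.
Then there is a local (global) solution $X'$ for $T$ with $X'\cap R=\emptyset$
and $|X'|\le|X|$.
\end{lemma}
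\begin{proof}
Let $U$ be the vertex set of the component of $G[R\setminus X]$ containing $T$,
and put
\[
D=\{v\in N(R): h_U(v)<h_R(v)\},\qquad X'=(X\setminus R)\cup D.
\]
Clearly $X'$ avoids $R$. To bound its size, we compare $h_U$ with $h_R$. Outside
$R$ we have $h_U\le h_R$, because $U\subseteq R$, and the inequality is strict on
$D$. Inside $R$ we have $h_R=0$, and $h_U\le1$ because $R$ is balanced;
furthermore $N(U)\cap R\subseteq X$. As $U$ is a region containing $T$,
\[
0\le f(U)-f(R)\le|X\cap R|-|D|.
\]
Hence $|X'|\le|X|$.

Let $S$ be the vertex set of the component of $G-X'$ containing $R$. We show that
$S$ is balanced. Let $Y=N(R)\setminus X'$, and consider $v\in Y$. Since
$v\notin D$, we have $h_U(v)=h_R(v)\ge1$, so $v$ has a neighbour in $U$. Since
$v\notin X$, the set $U+v$ lies in the component of $T$ in $G-X$ and is balanced.
Thus $h_R(v)=h_U(v)=1$, that is, $R+v$ is balanced.

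Grow a spanning tree $F$ of $G[S]$ one leaf at a time. First span $U$, then the
rest of $R$, then attach each vertex of $Y$ to a neighbour in $U$, and finally
add the remaining vertices, none of which has a neighbour in $R$. Each of the
sets
\[
R,\qquad R+v\ \ (v\in Y),\qquad U\cup(S\setminus R)
\]
induces a subtree of $F$. Each is also balanced, the last one because it is
connected, contains $T$ and avoids $X$. Every edge of $G[S]$ has both ends in one
of these sets. By Lemma~\ref{lem:tree} no edge is bad, and by the same lemma $S$
is balanced.

So $X'$ is a local solution. The other components of $G-X'$ avoid
$R\cup X'\supseteq X$, so they are balanced whenever $G-X$ is.
\end{proof}

\section{The FPT algorithms}

Both algorithms work on \emph{instances} $I=(G,T,k)$, where $T$ is a connected
set of vertices that we have decided to keep. An instance is \emph{positive} if
there is a solution for $T$ of size at most $k$. Solutions are local in
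Section~\ref{sec:local} and global in Section~\ref{sec:global}; until then,
either reading is valid. The \emph{gap} of $I$ is
\[
g(I)=2k-\mu_G(T).
\]
It is computable by Lemma~\ref{lem:min}, and by~\eqref{eq:lower} an instance with
negative gap is not positive. For $v\notin T$, the \emph{children} of $I$ at $v$
are
\[
I_0=(G,\,T+v,\,k)\qquad\text{and}\qquad I_1=(G-v,\,T,\,k-1).
\]

\begin{lemma}\label{lem:branch}
Let $T$ be a region and $v\in N(T)$. Then $I$ is positive if and only if $I_0$ or
$I_1$ is. Neither child has a larger gap than $I$, and a child with the same gap
as $I$ is positive whenever $I$ is.
\end{lemma}
\begin{proof}
The first statement holds because a solution either avoids $v$ or contains it.

Clearly $\mu_G(T+v)\ge\mu_G(T)$, so $g(I_0)\le g(I)$. If equality holds, some
optimal region for $T$ contains $v$, and by Lemma~\ref{lem:persist} some smallest
solution avoids $v$.

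For $I_1$, let $R$ be optimal for $T$ in $G-v$. It is also a region of $G$, and
evaluating its cost there gives
\[
\mu_G(T)\le f(R)=\mu_{G-v}(T)+h_R(v)\le\mu_{G-v}(T)+2.
\]
So $g(I_1)\le g(I)$. If equality holds, then $R$ is optimal for $T$ in $G$ and
$R+v$ is unbalanced. By Lemma~\ref{lem:persist} some smallest solution avoids
$R$, and it must then contain $v$.
\end{proof}

To \emph{expand} $I$, we pick any $v\in N(T)$ and compute the gaps of the two
children. If some child has gap $g(I)$, we recurse on one such child only.
Otherwise we recurse on both, and the gap drops by at least $1$ in each.

\subsection{\localproblem}\label{sec:local}

For vertex weights $w\in\Q_{\ge0}^V$, the \emph{local LP} of~\cite{LW} is
\[
\lambda_w=\min\bigl\{\ip wx:\ x\in[0,1]^V,\ x(v_0)=0,\
\ip bx\ge1\text{ for all $v_0$-balloons }b\bigr\},
\]
and $\lambda$ is its value for unit weights. By Lemma~\ref{lem:cross}, $h_R/2$ is
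feasible for every region $R$ containing $v_0$. Hence $2\lambda\le\mu(\{v_0\})$,
and $\lambda_w$ is at most the weight of any solution.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Start from $(G,\{v_0\},k)$, with gap $g$. Reject an instance if its gap is
negative. Otherwise $T$ is a region and $k\ge0$; accept if $N(T)=\emptyset$, and
expand if not. This is correct by Lemma~\ref{lem:branch}. Each step shrinks
$V(G)\setminus T$, so the recursion has depth at most $n$. For $g\ge0$ it branches
at most $g+1$ times along any path, and so takes time $O^*(2^g)$. As
$g\le2(k-\lambda)$, this is $O^*(4^{k-\lambda})$.

If $\mu(\{v_0\})>k$, then $g<k$ and the time is $O^*(2^k)$. Otherwise
Lemma~\ref{lem:min} finds a region $R$ containing $v_0$ with
$|N(R)|\le f(R)\le k$, and we return $N(R)$.

For the approximation, we may assume that the component of $v_0$ is unbalanced.
Given a rational $x\in[0,1]^V$ with $x(v_0)=0$, apply Lemma~\ref{lem:balls} with
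$T=\{v_0\}$. By~\eqref{eq:balls} and Lemma~\ref{lem:cross}, every $v_0$-balloon
$b'$ satisfies
\[
\ip{b'}x\ge\int_0^{L/2}\ip{b'}{h_{R_\theta}}\,d\theta\ge L=\ip bx.
\]
So either $x$ is feasible, or $b$ gives a violated constraint. A linear function
can be minimised in polynomial time over a polytope that is defined by
inequalities of polynomial bit size and has a polynomial-time separation
oracle~\cite[Theorem~6.4.9]{GLS}. We can therefore compute an LP-optimum $x$. For
this $x$ we have $L\ge1$ and
$\int_0^{L/2}\ip w{h_{R_\theta}}\,d\theta\le\lambda_w$. Hence one of the solutions
$N(R_\theta)$ has weight at most $\ip w{h_{R_\theta}}\le2\lambda_w$.
\end{proof}

\subsection{\problem}\label{sec:global}

For the global problem we also allow $T=\emptyset$. Such an instance has gap $2k$,
and its solutions are all sets $X$ for which $G-X$ is balanced.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
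Start from $(G,\emptyset,k)$, and treat each instance $(G,T,k)$ by the first rule
that applies.
\begin{enumerate}
\item If the gap is negative, reject.
\item If $N(T)\ne\emptyset$, expand.
\item Let $G'$ be the union of the unbalanced components of $G$. If $G'$ is
  empty, accept. Otherwise pick any vertex $v$ of $G'$, and recurse on both
  $(G',\{v\},k)$ and $(G'-v,\emptyset,k-1)$.
\end{enumerate}
Past rule~1, we have $k\ge0$ and $T$ is empty or a region. Rule~2 is correct by
Lemma~\ref{lem:branch}. In rule~3, $T$ is empty or a balanced component, and no
solution needs a vertex of a balanced component, so this rule is correct too. The
vertices deleted on the way to an accepting leaf, one for each decrease of $k$,
form a solution.

When rule~3 is reached, the gap is $2k$. The first of its two calls has gap at
most $2k-1$, since a region of cost $0$ would be a balanced component of $G'$.
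The second has gap $2k-2$. Thus the gap starts at $2k$, never increases, and drops
by at least $1$ whenever the recursion branches. So the recursion tree has at
most $2^{2k+1}$ leaves. Its depth is at most $n$, as each call shrinks
$V(G)\setminus T$, and each node takes polynomial time by Lemma~\ref{lem:min}.
The total time is $O^*(4^k)$.
\end{proof}

\section{Conclusions}

The $O^*(4^k)$ bound for \problem follows from two properties of the cost $f$: an
optimal region can be found by growing balls, and solutions can be moved out of
it. Lee and Wahlstr\"om~\cite{LW} ask for a combinatorial algorithm. Ours is one
in the sense that it uses only shortest paths, oracle queries and arithmetic on
integers of $O(\log n)$ bits. However, Lemma~\ref{lem:min} is an iterative method
with a large polynomial running time, which we have not tried to reduce. We leave
open whether the linear dependence on the input size achieved in~\cite{IYY}
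extends to all biased graphs.

\end{document}
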